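# The second term for the FA-2f kinetically constrained model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau_0$ be the infection time of the origin in the stationary Fredrickson–Andersen 2-spin facilitated model (FA-2f) on $\mathbb Z^d$ with infection density $q$. Hartarsky, Martinelli and Toninelli found the leading term of $\log\tau_0$ as $q\to0$. We determine the sign and the order of the next term in every dimension $d\ge2$:
$$\log\tau_0=\frac{d\,\lambda(d,2)}{q^{1/(d-1)}}-\frac{\Theta(1)}{q^{1/(2d-2)}}\qquad\text{w.h.p.}$$
In two dimensions we also show that $\tau_0$ exceeds the square of the bootstrap percolation infection time by a factor $\exp(\Theta(1/\sqrt q))$. Thus the relation between the two models that gives the first term fails for the second. The proof also settles the two-neighbour case of a conjecture of Uzzell on bootstrap percolation.

## 1 Introduction

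Kinetically constrained models are reversible spin systems in which a site may be updated only when enough nearby sites are infected. They originate in the work of Fredrickson and Andersen [6] on glassy dynamics (see [12] for a survey). When infections are rare, FA-2f relaxes through the motion of very unlikely clusters, called droplets. To leading order, its time scale is the inverse density of the critical droplets of bootstrap percolation [9].

That density is now known to second order in two dimensions. For FA-2f, the available bounds did not determine even the sign of the second term. We show that the sign is negative, and that in two dimensions the cost of moving a droplet contributes at this same order.

### 1.1 Bootstrap percolation background

Fix $d\ge2$ and identify a configuration with its set $A\subset\mathbb Z^d$ of *infected* sites. The other sites are *healthy*. Under $\mu$, sites are infected independently with probability $q$. In two-neighbour bootstrap percolation, at each step every site with at least two infected neighbours becomes infected for good. We write $[A]$ for the set of eventually infected sites and $\tau_0^{\rm BP}$ for the infection time of the origin. Asymptotic notation refers to $q\to0$, with constants depending on $d$. Set
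$$\beta(u)=\frac{u+\sqrt{u(4-3u)}}2,\qquad g(z)=-\log\beta(1-e^{-z}),$$
$$\lambda=\lambda(d,2)=\int_0^\infty g(z^{d-1})\,dz,\qquad \ell=q^{-1/(d-1)}.$$

Aizenman and Lebowitz [1] proved that $\log\tau_0^{\rm BP}=\Theta(\ell)$ w.h.p. The sharp constant $\lambda$ is due to Holroyd [13] for $d=2$, where $\lambda=\pi^2/18$, and to Balogh, Bollobás, Duminil-Copin and Morris [2, 3] in general. The bound
$$\log\tau_0^{\rm BP}\le\lambda\ell-\Omega(\sqrt\ell)\qquad\text{w.h.p.}\tag{1.1}$$
was proved by Gravner and Holroyd [7] for $d=2$ and by Uzzell [17] for all $d$. Hartarsky and Morris [10] matched it for $d=2$. Hartarsky and Teixeira [11] then identified the two-dimensional second term as $-\lambda_2/\sqrt q$ for an explicit $\lambda_2>0$, giving full details for the upper bound.

### 1.2 The Fredrickson–Andersen model and main results

In FA-2f, each site with at least two infected neighbours is resampled from $\mu$ at rate one. A change at such a site is called *legal*. We consider the stationary process and let $\tau_0$ be the first time the origin is infected. The main theorem of Hartarsky, Martinelli and Toninelli [9] states that
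$$d\lambda\ell-o(\ell)\le\log\mathbb E_\mu[\tau_0]\le d\lambda\ell+\sqrt\ell\,\log^{O(1)}\ell,$$
with $O(\sqrt\ell)$ in place of $o(\ell)$ if $d=2$. As noted in [11], the result of that paper refines the two-dimensional lower bound to
$$\log\mathbb E_\mu[\tau_0]\ge\frac{\pi^2}{9q}-\frac{2\lambda_2+o(1)}{\sqrt q}.\tag{1.2}$$

**Theorem 1.1.** *For every $d\ge2$ there exist $C>c>0$ such that, for $q$ small enough,*
$$\exp\Big(\frac{d\,\lambda(d,2)}{q^{1/(d-1)}}-\frac{C}{q^{1/(2d-2)}}\Big)\le\mathbb E_\mu[\tau_0]\le\exp\Big(\frac{d\,\lambda(d,2)}{q^{1/(d-1)}}-\frac{c}{q^{1/(2d-2)}}\Big).$$
*The same bounds hold for $\tau_0$ w.h.p.*

Since $\tau_0=(\tau_0^{\rm BP})^{d+o(1)}$, it is natural to ask whether (1.2) is sharp. It is not.

**Theorem 1.2.** *For $d=2$, w.h.p.*
$$\tau_0=\big(\tau_0^{\rm BP}\big)^2\exp\big(\Theta(1/\sqrt q)\big).$$

In particular, $2\lambda_2$ in (1.2) can be replaced by a strictly smaller constant. The additional factor has the order predicted by Toninelli, Biroli and Fisher [16] for the internal relaxation time of a droplet.

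For $d\ge3$, the lower bound in Theorem 1.1 requires a new bootstrap percolation estimate. It has the following consequence, which is the two-neighbour case of [17, Conjecture 7.1] stated for infection times.

**Corollary 1.3.** *For every $d\ge2$, w.h.p. $\log\tau_0^{\rm BP}=\lambda\ell-\Theta(\sqrt\ell)$.*

**Remark 1.4.** We do not prove that $(d\lambda\ell-\log\mathbb E_\mu[\tau_0])/\sqrt\ell$ converges. We also leave open the analogue of Theorem 1.2 for $d\ge3$.

### 1.3 Behind Theorems 1.1 and 1.2: high-level ideas

For the lower bound we follow a single growing box and record which of its faces are blocked. This viewpoint comes from the locality and frame arguments of [11]. A truncation of Holroyd's variational problem lets us treat all shapes and dimensions by one supersolution.

For the upper bound we use the nested droplets of [9], whose flexible structure was suggested by Balister. As in [7], we gain entropy by randomising the increments between scales. There are $\Theta(\sqrt\ell)$ scales, so we can afford to lose only a constant factor at each.

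Moreover, the entropy of increments of any single order of magnitude turns out to be cancelled, up to constants, by the time needed to cross them. We therefore spread some increments over $n$ dyadic orders of magnitude, each gaining a factor $n$. To use this gain, we replace Poincaré inequalities by an $L^1$ inequality that can be averaged over the increments. We bound the resulting congestion by recovering the droplet from the configuration, in the spirit of the encoding arguments of [14].

Theorem 1.2 refines the bottleneck of [9, Section 2]. When the small core of a droplet first meets an unperturbed region, the droplet has to grow away from that region. A reflection argument shows that such one-sided growth loses entropy of order $\sqrt\ell$.

## 2 Notation and basic tools

Let $q'=-\log(1-q)$ and $\gamma(t)=g(q't^{d-1})$. The function $g$ is positive, decreasing and convex [13]. The explicit formulas give, with $\beta=\beta(u)$,
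$$\beta^2=u\beta+u(1-u),\quad u\le\beta^2\le2u,\quad e^{-2z}=O(g(z)),\quad z|g'(z)|+z^2g''(z)=O(e^{-z}),\tag{2.1}$$
$$e^{2\gamma(t)}=\Theta\big((1+\ell/t)^{d-1}\big),\qquad t|\gamma'(t)|=O(1).\tag{2.2}$$

Distances are graph distances. A *box* is a product of integer intervals. We write $\phi(R)$ for the sum of the side lengths of $R$, and $R\vee T$ for the smallest box containing $R\cup T$. Given a direction, a box splits into *slices* of thickness one. A slice is *occupied* if it contains an infection, and *empty* otherwise. The *gap* of a face of $R$ consists of the two slices that would extend $R$ through that face.

A sequence of slices is *traversable* if the last one is occupied and no two consecutive ones are empty. An infected box fills any traversable extension of itself. Let $\mathsf T_k$ be the probability that $k$ slices, each occupied with probability $u$, are traversable. Then $\mathsf T_k=u\mathsf T_{k-1}+u(1-u)\mathsf T_{k-2}$, so
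$$u\beta(u)^k\le\mathsf T_k\le\beta(u)^k.\tag{2.3}$$

A set $A'$ *fills* $R$ if $[A'\cap R]=R$. We write $\mathcal I(R)$ for the event that $A$ fills $R$, and then call $R$ *internally filled*. Such a box is traversable in all $2d$ directions. The following facts about the rectangles process are standard [1, 13].

* **(F1)** The closure of a finite set is a union of boxes filled by that set, at mutual distances at least 3. If $R,T$ are within distance 2, then $[R\cup T]=R\vee T$ and $\phi(R\vee T)\le\phi(R)+\phi(T)-d+2$.
* **(F2)** An internally filled box $R$ with $|R|>1$ equals $T_1\vee T_2$ for two strictly smaller boxes within distance 2, filled by disjoint subsets of $A$. Hence, for $d\le k\le\phi(R)$, it contains an internally filled box with $k\le\phi\le2k$.

By induction, filling $R$ requires at least $k(R)=\lceil(\phi(R)-d+2)/2\rceil$ infections. Therefore
$$\mu(\mathcal I(R))\le\big(O(q\,k(R)^{d-1})\big)^{k(R)}.\tag{2.4}$$
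With (F2) this gives, whenever $\phi(R)\le\ell^{O(1)}$,
$$\mu(\mathcal I(R))\le\ell^{O(1)}e^{-\Omega(\min(\phi(R),\ell))}.\tag{2.5}$$

A *path* is a sequence in $\{1,2,\dots\}^d$ in which each step increases one coordinate by one. The step from $\mathbf a$ in direction $i$ has *height* $a_i$ and *cost* $g_i(\mathbf a)=g(q'\prod_{k\ne i}a_k)$. Let $W(\mathbf a,\mathbf b)$ be the least cost of a path from $\mathbf a$ to $\mathbf b$. In such expressions we identify a box with its vector of side lengths. The next lemma is a discrete form of the variational principles of [3, 13], and is proved in Appendix A.

**Lemma 2.1.** *Let $U(k)=\sum_{t=d}^{k-1}\gamma((t+1)/d)$.*

1. *Paths with non-decreasing heights have least cost.*
2. *$W(\mathbf 1,\mathbf a)\ge U(\phi(\mathbf a))$ and $W(\mathbf 1,k\mathbf 1)\le d\int_0^k\gamma\le d\lambda\ell$. Moreover $U\le d\lambda\ell$, and $U(k)\ge d\lambda\ell-O(\log\ell)$ for $k\ge\ell\log^2\ell$.*
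3. *Let $\delta\le1$. If a path joins two cubes and satisfies $\max_ia_i\le(1+\delta)\min_ia_i+O(1)$ throughout, then its cost exceeds the least one by $O(1+\delta^2\ell)$.*

## 3 Proof of Theorem 1.1: lower bound

**Proposition 3.1.** *If $\ell\log^2\ell\le\phi(R)\le\ell\log^3\ell$, then $\mu(\mathcal I(R))\le\exp(-d\lambda\ell+O(\sqrt\ell))$.*

*Proof of the lower bound and of Corollary 1.3.* Let $\Lambda=[-a,a]^d$ with $a=\lceil\ell\log^2\ell\rceil$. By [1, (5.11)], $\mu(0\in[A\cap\Lambda])=o(1)$. Let $\rho$ be the probability that some internally filled box in $\Lambda$ contains the origin and meets the inner boundary of $\Lambda$. Then [9, Proposition 2.1] gives $\mathbb E_\mu[\tau_0]=\Omega(\rho^{-1}|\Lambda|^{-2})$, and $\tau_0\ge q\rho^{-1}|\Lambda|^{-2}$ w.h.p. Proposition 3.1 and a union bound give the required bound on $\rho$.

If $\tau_0^{\rm BP}\le t$ and $0\notin[A\cap\Lambda]$, then by (F1) and (F2) the cube $[-t,t]^d$ contains an internally filled box as in Proposition 3.1. A union bound and (1.1) give the corollary. ∎

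### 3.1 A truncated cost

Fix a large constant $C_0$ and set
$$\Gamma(t)=\min\Big\{\gamma(t)+C_0,\ \frac{\gamma(t)+\gamma(\ell^{1/3})}2\Big\},\qquad\tilde g_i(\mathbf a)=\min\{g_i(\mathbf a),\Gamma(\phi(\mathbf a))\}.$$
The first truncation deals with thin boxes, and the second with small ones. Let $V(\mathbf a)$ be the least $\tilde g$-cost of a path from $\mathbf 1$ to $\mathbf a$. The following lemma is also proved in Appendix A.

**Lemma 3.2.** *(a) If $\phi(R)\ge\ell$, then $V(R)\ge U(\phi(R))-O(\sqrt\ell)$.*

*(b) If $R,T$ are within distance 2, then*
$$V(R\vee T)\le V(R)+V(T)-\Omega(\min(\phi(R),\phi(T),\ell))+O(\log\ell).$$

We next make an allowance for entropy. Let $K$ be a large constant. In this section, $C$ denotes constants independent of $K$. For $t=\phi(\mathbf a)\le\ell\log^3\ell$, put
$$\theta(t)=\frac{K(1+t/\ell)^d}{\sqrt t},\qquad\zeta(t)=\frac1{(1+t/\ell)\sqrt t},\qquad\eta_i(\mathbf a)=\zeta(t)+K\theta(t)\min(1,g_i(\mathbf a)).$$
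By (2.2),
$$qt^{d-2}e^{2\Gamma(t)}\le C(1+t/\ell)^{d-1}/t=C\theta(t)\zeta(t)/K.\tag{3.1}$$
Define $\hat V$ like $V$, with step costs $\tilde g_i-\eta_i$. Then, for $R\subset R'$,
$$0\le V(R)-\hat V(R)\le\sqrt{\phi(R)}\log^{O(1)}\ell,\qquad\hat V(R')-\hat V(R)\le(\phi(R')-\phi(R))\,\Gamma(\phi(R)).\tag{3.2}$$

**Lemma 3.3.** *If $\phi(R)\le\ell\log^3\ell$, then $\mu(\mathcal I(R))\le\exp(-\hat V(R)+\log^2\ell\cdot\log\phi(R))$.*

*Proof of Proposition 3.1.* Take a path realising $\hat V(R)$, and let $x_t$ be the $\tilde g$-cost of its step at $\phi=t$. The sequence $\xi_t=K\theta(t)\mathbb 1_{t\ge\ell}$ is non-decreasing and at most 1. Since $\Gamma\ge1$,
$$\hat V(R)\ge\sum_t(1-\xi_t)x_t-O(\sqrt\ell).$$
This sum is a convex combination of the partial sums $\sum_{t<k}x_t$ with $\ell\le k\le\phi(R)$. Applying Lemma 3.2(a) to each of them gives
$$\hat V(R)\ge U(\phi(R))-\sum_t\xi_t\,\gamma((t+1)/d)-O(\sqrt\ell)\ge d\lambda\ell-O(\sqrt\ell).$$
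Now apply Lemma 3.3. ∎

### 3.2 Proof of Lemma 3.3

We use induction on $\phi$. If $\phi=\phi(R)\le\ell^{1/4}$, the second truncation and (2.2) give $V(R)\le(\phi-d)(\gamma(\phi)-\Omega(\log\ell))$. By (2.4), $-\log\mu(\mathcal I(R))\ge(\phi-d)(\gamma(\phi)-O(1))$, which suffices.

Now fix $R^*$ with $\phi^*=\phi(R^*)>\ell^{1/4}$. For all boxes $T\subset R^*$,
$$\mu(\mathcal I(T))\le\exp\big(-V(T)+\sqrt{\phi^*}\log^{O(1)}\ell\big).\tag{3.3}$$
For $T\ne R^*$, this follows from the induction hypothesis and (3.2). For $T=R^*$, it then follows from (F2), the BK inequality [4] and Lemma 3.2(b).

Let $R\subset R^*$ with $t=\phi(R)\ge\phi^*/4$, and let $B$ be a set of faces of $R$. Let $\Phi(R,B)$ be the probability that $R\cup A$ fills $R^*$, given that the gaps of the faces in $B$ are healthy. Let $\Phi'(R,B)$ be the largest value of this probability when up to $8dt^{d-2}$ sites of each gap are omitted from the conditioning. We claim that
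$$\Phi(R,B)\le\Psi(R,B):=\ell^{2d}\theta(t)^{|B|}e^{\hat V(R)-\hat V(R^*)},\qquad\Phi'(R,B)\le(1+\zeta(t)/8)\Psi(R,B).\tag{3.4}$$

In this range, $1/\ell\le\theta=o(1)$ and $1/t=o(\zeta)$. Changing $t$ by $O(1)$ multiplies $\theta$ and $\zeta$ by $1+O(1/t)$. The claim is trivial for $R=R^*$. We proceed by downward induction on $t$ and, for fixed $R$, on $|B|$. We only reveal sites of $R^*$, and we use that forgetting healthy sites can only increase the probability of filling.

*Case 1: some face is not in $B$.* Let $i$ be its direction. Let $u$ be the occupation probability of a slice, $\beta=\beta(u)=e^{-g_i(R)}$ and $\eta=\eta_i(R)=o(1)$. Reveal the first slice of the gap and, if it is empty, the second. If a slice is occupied, extend $R$ up to it and use the bound on $\Phi'$. Otherwise add the face to $B$. When both slices lie in $R^*$, (2.1) gives, for $K$ large,
$$\frac{\Phi(R,B)}{\Psi(R,B)}\le e^{-\eta}\Big(1+\frac\zeta4\Big)\Big(\frac u\beta+\frac{u(1-u)}{\beta^2}\Big)+(1-u)^2\theta\le e^{-\eta}\Big(1+\frac\eta4\Big)+\frac\eta4\le1.$$
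If only one slice lies in $R^*$, the ratio is at most $u/\beta+(1-u)\theta$. This is at most 1 because $\theta\le u/\beta^2$. If neither does, the ratio is at most $\theta$.

*Case 2: $B$ contains all faces.* If $R\cup A$ fills $R^*$, then by (F1) some box $T\subset R^*$ within distance 2 of $R$ is filled by $A\setminus R$. Since the gaps are healthy, $T$ sticks out of $R$ in at least two coordinate directions. So there are at most $k^{O(1)}t^{d-2}$ possible boxes $T$ with $k(T)=k$, and each satisfies $\phi(R\vee T)\le t+2k$.

We take a union bound over $T$. The filling of $T$ is independent of the configuration outside $R\vee T$. Let $\varepsilon$ be a small constant independent of $K$. The contributions to $\Phi(R,B)/\Psi(R,B)$ are as follows.

* If $k=1$, two faces move by one, and we keep the others in $B$. By (3.1) and (3.2), the contribution is at most $Cqt^{d-2}e^{2\Gamma(t)}\theta^{-2}\le C/K^2$.
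* If $2\le k\le\varepsilon\min(t,\ell)$, we forget all gaps. We have $qe^{2\Gamma(t)}\le C\min(t,\ell)^{1-d}$, so by (2.4) and (3.1) the contribution is at most
$$\theta^{-2d}t^{d-2}\sum_kk^{O(1)}\big(Cqk^{d-1}e^{2\Gamma(t)}\big)^k\le C\theta^{-2d}t^{d-2}\big(qe^{2\Gamma(t)}\big)^2\le CK^{-2d}.$$
* For larger $k$, we again forget all gaps. By (3.2), (3.3) and Lemma 3.2(b), the contribution is at most $\exp(-\Omega(\min(t,\ell))+\sqrt t\log^{O(1)}\ell)=o(1)$.

The total is less than 1 for $K$ large.

*The bound on $\Phi'$.* Reveal the omitted sites. If infections appear in exactly $k\ge1$ gaps, extend $R$ to include them all and remove these $k$ faces from $B$. This increases $\phi$ by at most $2k$, and the remaining gaps are as in the definition of $\Phi'$. Hence, by (3.1),
$$\frac{\Phi'(R,B)}{\Psi(R,B)}\le1+\sum_{k\ge1}\big(Cqt^{d-2}e^{2\Gamma(t)}/\theta\big)^k\le1+\frac\zeta8.$$
This proves (3.4).

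By (F2), $\mathcal I(R^*)$ implies $\mathcal I(R)$ for some $R\subset R^*$ with $\phi^*/4\le\phi(R)\le\phi^*/2$. Therefore
$$\mu(\mathcal I(R^*))\le\sum_R\mu(\mathcal I(R))\Phi(R,\varnothing)\le\ell^{O(1)}\exp\big(-\hat V(R^*)+\log^2\ell\cdot\log(\phi^*/2)\big),$$
which completes the induction. ∎

## 4 Mobile droplets

In Sections 4 and 5, $n$ is a large integer and $q$ is small depending on $n$. It is essential that the constants $C$, and those in $O$, $\Omega$ and $\Theta$, do not depend on $n$.

### 4.1 Plans and super-good nests

Let $r$ be the power of two in $[\sqrt\ell,2\sqrt\ell)$, and set
$$S=4^nr,\qquad\kappa=\lfloor\ell/(10S)\rfloor,\qquad a_k=\lceil\ell\rceil+10Sk,\qquad L=\lceil q^{-5}\rceil.$$
A *plan* $\mathbf b=(b_j)_{-d<j\le N}$ describes the growth of a box. We start from $b_j=10$ for $j\le0$. At *level* $j\ge1$, the side in direction $j$ (modulo $d$) increases from $b_{j-d}$ to $b_j$. Our plan is random and has three stages.

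1. Successive groups of $d$ levels take a cube of side $a$ to one of side $a+\lceil a\ell^{-1/3}\rceil$, until the side is $a_0$. The last increment is truncated.
2. Next comes the *window*, which consists of $\kappa$ periods of $2d$ levels and is described below.
3. One group of $d$ levels leads to the cube of side $a_\kappa+2S$. We continue as in the first stage up to side $L$. A last group leads to side $L+1$.

The $(d+1)$-th level of each period is called *variable*. Variable levels $j$ receive independent uniform *scales* $s_j\in\{S,S/2,\dots,S/2^{n-1}\}$. The other window levels have $s_j=S$. All window levels except the first $d$ are called *fine*. For fine $j$, put
$$h_j=\max_{j-d<i<j}s_i,\qquad\Delta_j=r^2/h_j.$$
For all other $j$, put $\Delta_j=1$. Note that $\Delta_j\le4^{-n}s_i$ for all $j$ and all window levels $i$. Only $O(\ell^{1/3}\log\ell)$ levels are not fine, so a factor $\ell^{O(1)}$ for each of them amounts to $e^{o(\sqrt\ell)}$.

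Given the scales, the window lengths $b_j$ are chosen successively. Each is uniform among the multiples of $\Delta_{j+d}$ in

* $(a_k-S,a_k]$, if $j$ is one of the first $d$ levels of period $k$;
* $b_{j-d}+(s_j/2,s_j]$, otherwise.

In the first case $8S\le b_j-b_{j-d}\le11S$. The plan determines its scales, and its probability satisfies
$$\mathsf p(\mathbf b)\le(C/n)^\kappa\prod_{j\text{ fine}}\frac{\Delta_j}{s_j}.\tag{4.1}$$

**Definition 4.1 (Nests).** Fix a plan. A *box of level $j$* is a box whose side in direction $i$ lies in $[b_i,b_i+4\Delta_{i+d}]$ for all $j-d<i\le j$. Boxes always come with a specified level.

A *nest* is a sequence $\sigma=(Q_0,\dots,Q_j)$, where $Q_i$ has level $i$ and extends $Q_{i-1}$ in direction $i$ only. The two, possibly void, parts of $Q_i\setminus Q_{i-1}$ are the *arms* of level $i$. The *super-good* event $\mathcal{SG}_\sigma$ requires $Q_0$ to be fully infected and every arm to be traversable outwards.

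The nest is *cornered* if, for each $1\le i\le j$, one arm of level $i$ is void and $Q_{i-1}$ has side exactly $b_{i-d}$ in direction $i$.

On $\mathcal{SG}_\sigma$, every $Q_i$ is internally filled. Let $Q^*=[0,L]^d$, which has level $N$. By (2.3) and Lemma 2.1 with $\delta=O(\ell^{-1/3})$, every nest ending in $Q^*$ satisfies
$$\mu(\mathcal{SG}_\sigma)=\exp\big(-d\lambda\ell+O(\kappa)+o(\sqrt\ell)\big).\tag{4.2}$$

**Definition 4.2 (Admissibility).** Let $Q$ have level $j$, and number its slices in direction $j$ by $1,\dots,m$ from left to right. The faces parallel to this direction are *lateral*. If $j$ is fine, a slice of $Q$ is *marked* if it has an infection in the $12h_j$ outermost layers along some lateral face.

Write $(x,y]$ for the box formed by the slices $x+1,\dots,y$. A right end $y$ is *admissible* if $y=m$, or $y\in\Delta_j\mathbb Z+\{0,1\}$, or one of the slices $y+1,y+2$ is marked. Admissible left ends are defined by reflection. If $j$ is not fine, all ends are admissible.

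For $P=(x,y]$, let $\chi_{P,Q}$ be the indicator that both ends are admissible and both arms of $Q\setminus P$ are traversable outwards. It depends only on the configuration in $Q\setminus P$. For a nest $\sigma$, set $\chi_{\mathbf b,\sigma}=\mathbb 1_{\mathcal{SG}_\sigma}\prod_j\chi_{Q_{j-1},Q_j}$.

Let $\mu_Q$ denote the average over the configuration in $Q$. For a bounded measurable function $f$, define
$$\operatorname{osc}_Q(f)=\min_{c\in\mathbb R}\max_\sigma\mu_Q\big(\mathbb 1_{\mathcal{SG}_\sigma}|f-c|\big),$$
where $\sigma$ ranges over the cornered nests ending in $Q$. Both this quantity and the minimiser are functions of the configuration outside $Q$. Let $|\nabla f|$ be the largest absolute change of $f$ under one legal flip in $Q^*$. We will prove the following two properties.

**Proposition 4.3 (Relaxation).** *For every plan, with the sum running over nests ending in $Q^*$,*
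$$\operatorname{osc}_{Q^*}(f)\le C^\kappa e^{o(\sqrt\ell)}\sum_\sigma\mu_{Q^*}\big(\chi_{\mathbf b,\sigma}|\nabla f|\big).$$

**Proposition 4.4 (Congestion).** *The function $H=\sum_{\mathbf b}\mathsf p(\mathbf b)\sum_\sigma\chi_{\mathbf b,\sigma}$ satisfies*
$$\mu(H^2)\le(C/n)^\kappa\exp\big(-d\lambda\ell+o(\sqrt\ell)\big).$$

### 4.2 Proof of Proposition 4.3

A box $Q$ of level $d$ has bounded volume. From any configuration in $\mathcal{SG}_\sigma$, it can be fully infected by legal flips that stay in $\mathcal{SG}_\sigma$. Taking $c=f(A\cup Q)$ gives
$$\operatorname{osc}_Q(f)\le q^{-O(1)}\sum_\sigma\mu_Q(\mathbb 1_{\mathcal{SG}_\sigma}|\nabla f|).$$
The proposition now follows by iterating the next lemma.

**Lemma 4.5.** *Let $Q$ have level $j>d$. Then*
$$\operatorname{osc}_Q(f)\le K_j\sum_P\mu_{Q\setminus P}\big(\chi_{P,Q}\operatorname{osc}_P(f)\big),$$
*where $P$ ranges over the boxes $(x,y]\subset Q$ of level $j-1$. Here $K_j\le C$ if $j$ is fine, and $K_j\le q^{-O(1)}$ otherwise.*

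*Proof.* Write $b=b_{j-d}$, $\Delta=\Delta_j$ and $s=m-b$, and recall that $\Delta$ divides $b$. Let $c_{x,y}$ be a minimiser for $\operatorname{osc}_{(x,y]}(f)$. Let $p_k$ be the common probability of the super-good events of the cornered nests ending in $(x,x+b+k]$.

Let $u,\beta,\mathsf T_k$ refer to slices of $Q$. Let $u',\beta'$ refer to the smaller slices of the box $Q_{j-d}$ in such a nest. Increasing $k$ lengthens the arm of level $j-d$ and widens the later arms. A concatenation of traversable sequences is traversable, so (2.3) gives
$$p_k\ge u'\beta'^k\,p_0.\tag{4.3}$$

*Step 1: crossing $Q$.* Let $\xi$ be a configuration on $(b,m]$ conditioned to be traversable rightwards. Let $\xi'$ be an independent configuration on $(0,s]$ conditioned to be traversable leftwards. We evaluate $c_{x,y}$ with $\xi'$ on $(0,x]$ and $\xi$ on $(y,m]$.

The variables $c_{0,b}$ and $c_{s,m}$ are independent. Hence both are within $2\mathbb E|c_{0,b}-c_{s,m}|$ of $c=\mathbb E[c_{s,m}]$ in $L^1$. Every cornered nest ending in $Q$ passes through $(0,b]$ or $(s,m]$, and the ends of these two boxes are admissible. Therefore
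$$\operatorname{osc}_Q(f)\le\sum_{P\in\{(0,b],(s,m]\}}\mu_{Q\setminus P}\big(\chi_{P,Q}\operatorname{osc}_P(f)\big)+2p_0\mathsf T_s\,\mathbb E|c_{0,b}-c_{s,m}|.\tag{4.4}$$

Call $y\in[b,m]$ a *right cut* if it is admissible for $\xi$ and either $y=b$ or slice $y$ is occupied. Define *left cuts* $x\in[0,s]$ symmetrically from $\xi'$. Consecutive cuts are at most $\Delta+1\le2\Delta$ apart.

Start from $(x,y)=(0,b)$. Move $x$ to the next left cut whenever this keeps $y-x\ge b$, and otherwise move $y$ to the next right cut. We reach $(s,m)$, and $b\le y-x\le b+4\Delta$ holds throughout. We bound $|c_{0,b}-c_{s,m}|$ by the sum of the increments. By symmetry, it suffices to estimate
$$\sum_{x,y,y'}\mathbb E\Big[\mathbb 1\{x\text{ is a left cut},\ y<y'\text{ are consecutive right cuts}\}\,|c_{x,y}-c_{x,y'}|\Big],\tag{4.5}$$
where both $(x,y]$ and $(x,y']$ have level $j-1$.

*Step 2: absorbing a block.* Let $\mathcal E_{x,y,y'}$ be the event that $\chi_{(x,y],Q}=1$ and $y'$ is the first admissible position after $y$ whose slice is occupied. On this event, only the first occupied slice of $(y,y']$ can be marked. Indeed, the occupied slice preceding a later marked slice would give an admissible position. If $j$ is not fine, the block has just one occupied slice.

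In a cornered nest ending in $(x,y]$, the cross-section of $Q_{j-d}$ lies at one of the $2^{d-1}$ corners of the cross-section of $Q$. These positions together cover the cross-section of $Q$. If $j$ is fine, each of them contains all infections of unmarked slices. So we can choose a corner, depending on the block, within which the block is still traversable.

Let $\sigma$ be the cornered nest ending in $(x,y]$ that uses this corner and whose arms of levels at most $j-d$ point in the positive directions. Define $\sigma'$ in the same way for $(x,y']$. On $\mathcal E_{x,y,y'}$, the event $\mathcal{SG}_\sigma$ implies $\mathcal{SG}_{\sigma'}$, since the block prolongs the arm of level $j-d$ and only widens the later arms.

We now insert in $(x,y]$ a configuration conditioned on $\mathcal{SG}_\sigma$, and use the triangle inequality through the resulting value of $f$. We also integrate out $\xi$ on $(b,y]$ and $\xi'$ on $(x,s]$. With $k=y-x-b$, the corresponding term of (4.5) is at most
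$$\frac{\mathsf T_{y-b}\mathsf T_{s-x}}{\mathsf T_s^2\,p_k}\,\mu_Q\Big(\mathbb 1_{\mathcal E_{x,y,y'}}\big(\mathbb 1_{\mathcal{SG}_\sigma}|f-c_{x,y}|+\mathbb 1_{\mathcal{SG}_{\sigma'}}|f-c_{x,y'}|\big)\Big).\tag{4.6}$$

By (2.3) and (4.3), the prefactor multiplied by $p_0\mathsf T_s$ is at most $(\beta/\beta')^{4\Delta}/(uu')$. If $j$ is not fine, this is $q^{-O(1)}$. If $j$ is fine, then $u,u'=\Theta(1)$, and (2.1) gives $\log(\beta/\beta')=O(h_j/\ell)=O(1/\Delta)$. So in that case it is $O(1)$.

*Step 3: summation.* Bound each super-good indicator in (4.6) by the sum over the $2^{d-1}$ corners. For fixed $x,y$, the events $\mathcal E_{x,y,y'}$ are disjoint and imply $\chi_{(x,y],Q}=1$. This handles the first summand.

For the second, fix $x,y'$ and the corner. Then $\sigma'$ does not depend on $y$, and each $\mathcal E_{x,y,y'}$ implies $\chi_{(x,y'],Q}=1$. Only $O(1)$ of these events occur at once. To see this, let $y$ be the smallest index whose event occurs. The block $(y,y']$ has length at most $2\Delta$ and at most one marked slice, so it contains $O(1)$ admissible positions.

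Inserting these bounds in (4.4) proves the lemma. ∎

### 4.3 Proof of Proposition 4.4

We describe a randomised procedure that sees only the configuration and tries to guess $(\mathbf b,\sigma)$. Let $\pi(\mathbf b,\sigma)$ be the probability of a given output. Since $\sum\pi\le1$, the Cauchy–Schwarz inequality gives
$$H^2\le\sum_{\mathbf b,\sigma}\mathsf p(\mathbf b)^2\,\frac{\chi_{\mathbf b,\sigma}}{\pi(\mathbf b,\sigma)}.\tag{4.7}$$

**The procedure.** We guess $Q_{j-1}=(x,y]$ from $Q_j$, for $j=N,\dots,1$. If $j$ is not fine, we guess uniformly. If $j$ is fine, we take three steps. Their success probabilities are stated for a pair with $\chi_{\mathbf b,\sigma}=1$, given that all earlier guesses were right.

*(i) Guess $h_j$.* We know that $h_j=S$ unless $d=2$ and $j-1$ is variable. In that case, call a slice *central* if it is more than $2S$ away from both ends of $Q_j$. Let $M_j$ be the largest number of layers that can be deleted along one lateral face without producing two consecutive empty central slices.

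With probability $1/2$, guess a uniform power of two in $[M_j/4,5M_j]$. Otherwise, guess uniformly among the $n$ scales. The central slices lie in $(x,y]$, the box $Q_{j-2}$ is internally filled, and one arm of level $j-1$ has length at least $h_j/5$. Hence $M_j\ge h_j/5$. We therefore succeed with probability $\Omega(1/Y_j)$, where $Y_j=1+n\mathbb 1\{M_j>4h_j\}$. For all other $j$, set $Y_j=1$.

*(ii) Guess a lateral face.* Along some lateral face, determined by $\sigma$, the box $Q_j$ exceeds $Q_{j-d}$ by at least $h_j/5$ layers. Guess this face uniformly and delete $h_j/8$ layers along it. This leaves a box $\Sigma\supset Q_{j-d}$.

*(iii) Guess the ends.* Let $y^*$ be the least position $y'\ge m/2$ such that the slices $y'+1,y'+2$ have no infection in $\Sigma$. Slices beyond $m$ count as empty. Since $Q_{j-d}$ is internally filled, $y\le y^*\le m$.

With probability $1/(2k^2)$, guess that $y$ is the $k$-th admissible position counted leftwards from $y^*$. This succeeds with probability $1/(2X^2)$, where $X$ is the number of admissible positions in $[y,y^*]$. The variable $X$ depends only on the right arm. Guess $x$ symmetrically.

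Finally we guess the plan. Given $\sigma$, each scale has $O(1)$ possible values. Given also the scales, each window length $b_j$ has at most five. Altogether, on $\{\chi_{\mathbf b,\sigma}=1\}$,
$$\frac1{\pi(\mathbf b,\sigma)}\le C^\kappa e^{o(\sqrt\ell)}\prod_{\text{fine arms}}X^2\prod_jY_j.\tag{4.8}$$

**Estimates on arms.** Consider an arm of a window level, conditioned to be traversable. Condition also on an initial sequence of its slices, and look at the next three or fewer. By (2.3), their law has density $O(1)$ with respect to $\mu$. The density is $\Omega(1)$ on configurations that create no two consecutive empty slices and end with an occupied slice.

At a fine level $j$, the next slice is therefore marked with probability $\Theta(h_j/\ell)=\Theta(1/\Delta_j)$. Also, with probability $\Omega(1/\Delta_j)$, the next three slices are respectively occupied, empty, and occupied only outside $\Sigma$. We call this a *stop*.

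Under $\mu(\cdot\mid\chi_{\mathbf b,\sigma}=1)$ the arms are independent, and admissibility concerns only their first two slices. Reveal the remaining slices three at a time, until a stop or the end of the arm. The number of triples revealed is dominated by a geometric variable of mean $O(\Delta_j)$. The number of them containing a mark is dominated by a geometric variable of mean $O(1)$. Hence the conditional expectation of $X^4$ is $O(1)$.

Next let $d=2$ and let $j-1$ be variable. One arm of level $j-2$ contains at least $S$ consecutive central slices besides its first two. Deleting $4h_j$ layers along either lateral face of $Q_j$ removes at least $2h_j$ layers of this arm. By the estimate for stops, two consecutive such slices of the arm become empty, except with probability $\exp(-\Omega(Sh_j/\ell))\le\exp(-\Omega(4^n))$.

Take the first such pair. The remaining sites of these two slices of $Q_j$ lie in the arms of level $j-1$, and there are $O(h_j)$ of them. At most eight lie in the first two slices of those arms, and each of these has conditional infection probability $O(q\Delta_{j-1})$. The others have conditional infection probability $O(q)$. So all of them are healthy with probability $1-o(1)$.

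Thus $\{M_j>4h_j\}$ is contained in an event of conditional probability at most $n^{-2}$ that depends only on the arms of levels $j-2$ and $j-1$. These events are independent for different $j$. The Cauchy–Schwarz inequality and (4.8) now give
$$\mu\big(\chi_{\mathbf b,\sigma}/\pi(\mathbf b,\sigma)\big)\le C^\kappa e^{o(\sqrt\ell)}\mu(\chi_{\mathbf b,\sigma}).\tag{4.9}$$

**Counting nests.** Given $\mathcal{SG}_\sigma$, an end at a fine level $j$ is admissible with probability $O(1/\Delta_j)$, apart from $O(1)$ positions in each interval of length $\Delta_j$. Given $Q_j$, the end $x$ ranges over $O(s_j)$ positions, and then $y$ ranges over at most $4\Delta_j+1$. By independence of the arms and (4.2),
$$\sum_\sigma\mu(\chi_{\mathbf b,\sigma})\le C^\kappa e^{-d\lambda\ell+o(\sqrt\ell)}\prod_{j\text{ fine}}\frac{s_j}{\Delta_j}.$$
The last product cancels the one in (4.1). Together with (4.7), (4.9) and $\sum_{\mathbf b}\mathsf p(\mathbf b)=1$, this proves the proposition. ∎

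## 5 Proof of Theorem 1.1: upper bound

Let $t_*=e^{\ell^2}$ and $f(A)=\mathbb E_A[1-e^{-\tau_0/t_*}]\in[0,1]$. We use two known bounds involving the relaxation time $T_{\rm rel}$ of FA-2f: $\mathbb P_\mu(\tau_0>t)\le e^{-qt/T_{\rm rel}}$ from [5], and $T_{\rm rel}\le\exp(\ell\log^{O(1)}\ell)$ from [15]. They give
$$\mathbb E_\mu[\tau_0]\le t_*\mu(f)+\mathbb E_\mu[\tau_0^2]/t_*\le t_*\mu(f)+1.\tag{5.1}$$

The function $f$ vanishes on $\{0\in A\}$ and solves $-\mathcal Lf=(1-f)/t_*$ elsewhere, where $\mathcal L$ is the generator. Writing $c_x$ for the indicator of the constraint at $x$, we obtain
$$\mathcal D(f):=\sum_x\mu\big(c_x\operatorname{Var}_x(f)\big)\le\mu(f)/t_*.\tag{5.2}$$

For a given plan, consider the cornered nest ending in the box $x+[0,L-1]^d$ of level $N-d$, all of whose boxes have $x$ as their lowest corner. Condition $\mu$ on its super-good event, and let $\nu_x$ be the average of these conditioned measures over the plan. Then $\nu_0(f)=0$.

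The nests at $x$ and at $x+\vec e_i$ both extend to cornered nests ending in $x+Q^*$. Each extension only requires $d$ more slices to be occupied, which fails with probability at most $de^{-qL}$. Let $p$ be the lower bound in (4.2). Then
$$|\nu_x(f)-\nu_{x+\vec e_i}(f)|\le\frac2p\sum_{\mathbf b}\mathsf p(\mathbf b)\,\mu\big(\operatorname{osc}_{x+Q^*}(f)\big)+2de^{-qL}.$$
Let $|\nabla_xf|$ be the analogue of $|\nabla f|$ for $x+Q^*$. Propositions 4.3 and 4.4 and the Cauchy–Schwarz inequality yield
$$|\nu_x(f)-\nu_{x+\vec e_i}(f)|\le\sqrt{\mathcal R\,\mu(|\nabla_xf|^2)}+2de^{-qL},\qquad\mathcal R=(C/n)^\kappa e^{d\lambda\ell+o(\sqrt\ell)}.\tag{5.3}$$
Note that $\sum_x\mu(|\nabla_xf|^2)\le\ell^{O(1)}\mathcal D(f)$.

Let $D=\lceil e^{\ell^3}\rceil$ and let $z$ be uniform in $\{0,\dots,D-1\}^d$. Join $0$ to $z$ by a monotone lattice path within distance $O(1)$ of the straight segment. This path visits $x$ with probability $O((1+|x|)^{1-d})$, so the squares of the visiting probabilities sum to $O(\log D)$. Summing (5.3) along the path and using $qL\ge\ell^4$, we get
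$$\mathbb E[\nu_z(f)]\le\ell^{O(1)}\sqrt{\mathcal R\,\mathcal D(f)}+1/t_*.$$

The densities $d\nu_x/d\mu$ have mean 1 and variance at most $1/p$, and they are independent at distances larger than $dL$. Hence
$$|\mathbb E[\nu_z(f)]-\mu(f)|^2\le\frac{O(L^d)}{pD^d}\le t_*^{-2}.$$
With (5.2), this gives $t_*\mu(f)\le\ell^{O(1)}\sqrt{\mathcal R\,t_*\mu(f)}+2$. By (5.1), $\mathbb E_\mu[\tau_0]\le\ell^{O(1)}\mathcal R$.

Finally, fix $n$ so large that $C/n\le1/e$ in (5.3). Since $\kappa\ge4^{-n}\sqrt\ell/30$, this proves the upper bound on the expectation. The bound w.h.p. follows from Markov's inequality after decreasing $c$. ∎

## 6 Proof of Theorem 1.2

Let $d=2$, so that $\ell=1/q$. The upper bound on $\tau_0$ follows from Theorem 1.1 and Corollary 1.3. We prove the lower bound.

Fix constants $1\ll Z_0\ll Z_1\ll Z_2\ll1/\delta$. Implicit constants may depend on the $Z_i$, but not on $\delta$. Put $m=\lceil\sqrt\ell\rceil$ and $w=\lceil\delta\sqrt\ell\rceil$. A *seed* is an internally filled rectangle with $m\le\phi\le4m+2$. A rectangle is *long* if it has a side of length at least $L=\lceil q^{-5}\rceil$.

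Let $\mathbb T$ be the torus of side $20L$. In this section we use the notation
$$\rho=\mu([A]=\mathbb T),\qquad\Phi(R,E)=\mu\big([R\cup A]=\mathbb T\mid A\cap E=\varnothing\big),\qquad\Phi(R)=\Phi(R,\varnothing).$$
Clearly $\mu(\mathcal I(R))\Phi(R)\le\rho$. Let $\mathcal G$ be the event that every horizontal or vertical segment of $L$ sites is occupied. It has probability $1-o(1)$, and on $\mathcal G$ an infected long rectangle fills $\mathbb T$. By the Harris inequality [8], $\mu(\mathcal I(R))\le2\rho$ for long $R$. Since $2\lambda<2$, (4.2) then gives $\rho\ge e^{-2\ell}$.

Conversely, the rectangles process shows that some rectangle with $2L\le\phi\le4L$ is internally filled with probability at least $\ell^{-O(1)}\rho$. In $\mathbb Z^2$, w.h.p. one of its translates within distance $\ell^{O(1)}\rho^{-1/2}$ of the origin is internally filled, and all segments of length $L$ in that range are occupied. This rectangle advances by one line every $\ell^{O(1)}$ steps. Hence $\tau_0^{\rm BP}\le\ell^{O(1)}\rho^{-1/2}$ w.h.p. It therefore suffices to prove that, for some $c>0$,
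$$\tau_0\ge e^{c\sqrt\ell}/\rho\qquad\text{w.h.p.}\tag{6.1}$$

Call an event *negligible* if its probability is at most $\rho e^{-c\sqrt\ell}$ for some $c>0$, which may depend on $\delta$. The main step is the following estimate.

**Proposition 6.1 (One-sided droplets).** *The following event is negligible: $[A]=\mathbb T$, and for some site $x$ of a seed and some $1\le k<w$, the wall $x+\{k,k+1\}\times[-2Z_2\ell,2Z_2\ell]$ is healthy.*

### 6.1 The bottleneck

We first deduce (6.1) from Proposition 6.1. We use an observation from [9, Section 2]. Suppose that $A,A'$ differ by a legal flip at $z$, and that $x\in[A\cap\Lambda]\setminus[A'\cap\Lambda]$ for a box $\Lambda$. Then $z$ lies on the inner boundary of $\Lambda$, and $A$ fills a rectangle in $\Lambda$ containing $x$ and $z$.

By (2.5) and [1, (5.11)], w.h.p. at time 0 there is no seed in $[-6L,6L]^2$, and $0\notin[A\cap[-L,L]^2]$. Assume this, and suppose that $\tau_0\le t$. By the observation, at some time $t_1\le t$ a long rectangle $D\subset[-L,L]^2$ is internally filled. Let $A^0,A^1,\dots$ be the successive configurations in $[-6L,6L]^2$, read backwards from time $t_1$ to time 0. Set
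$$\mathcal A=[-5L,5L]^2\setminus[-2L,2L]^2,\qquad\bar A=\big\{x:x\in[A\cap(x+[-m,m]^2)]\big\}.$$

Let $j$ be the first index such that $A^j$ has a seed meeting $\mathcal A$, or the last index if there is none. By the observation, a site can belong to $\bar A\setminus\bar A'$ only if it lies in a seed of $A$. Also $A'\subset\bar A$. Hence $F=\bar A^0\cap\mathcal A$ satisfies
$$A^i\cap\mathcal A\subset F\subset\bar A^i\qquad\text{for all }i\le j.$$

The set $[(A^i\cup F)\cap[-3L,3L]^2]$ does not depend on $i\le j$. Indeed, flips in $\mathcal A$ do not alter $A^i\cup F$, and legal flips in $[-2L,2L]^2$ do not alter the closure. This set contains $D$. So $A^j$ fills a long rectangle in $[-3L-m,3L+m]^2$. By (F2), $A^j$ is not the configuration at time 0, and therefore it has a seed containing some $x\in\mathcal A$.

We claim that $A^0$ or $A^j$ belongs to one of three negligible events.

* If $x\notin[-4L,4L]^2$, then $A^j$ has a seed disjoint from an internally filled long rectangle. This is negligible by independence and (2.5).

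Otherwise, up to rotation, $J=x+[1,w]\times[-3Z_2\ell,3Z_2\ell]$ lies in $\mathcal A$.

* Suppose that $J$ has no two consecutive empty columns in $A^0$. This has probability $e^{-\Omega(w)}$ and is independent of $\mathcal I(D)$. A union bound over $J$ and $D$ gives a negligible event.
* Suppose that it has two. Their sites more than $m$ away from the ends are not in $\bar A^0$, so they are healthy in $A^j$. Thus $A^j$ has a seed, a wall and an internally filled long rectangle. Conditionally on the wall, the Harris inequality lets us add $\mathcal G$ at the price of a factor 2. This event is then negligible by Proposition 6.1.

By stationarity, the process visits an event $\mathcal E$ depending on $[-6L,6L]^2$ before time $t$ with probability at most $(1+(13L)^2t)\mu(\mathcal E)$. This proves (6.1). ∎

### 6.2 Proof of Proposition 6.1

**Lemma 6.2.** *The following events are negligible. All rectangles $R,T$ in them have $\phi\le4L$.*

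*(a) Some internally filled $R$ has $\phi(R)\ge Z_1\ell/2$ and a side shorter than $Z_0\ell$, or has $\phi(R)\ge Z_2\ell$ and a side shorter than $3Z_1\ell$.*

*(b) $[A]=\mathbb T$, some $R$ is internally filled, and some $T$ is filled by $A\setminus R$, where $\phi(R),\phi(T)\ge m$. In addition, either $\phi(T)\ge2L$, or $R,T$ are within distance 2 and $\phi(R\vee T)\ge Z_1\ell$.*

*Proof.* By (2.3), each rectangle in (a) is internally filled with probability at most $e^{-3\ell}$. The first alternative in (b) is handled by independence and (2.5).

For the second, rename $R,T$ as $T_1,T_2$ with $\phi(T_1)\ge\phi(T_2)$. By (a), we may assume that both sides of $T_1$ are at least $Z_0\ell$. Then
$$\Phi(T_1)\ge e^{-\varepsilon\min(\phi(T_2),\ell)}\,\Phi(T_1\vee T_2),$$
where $\varepsilon\to0$ as $Z_0\to\infty$. If $\phi(T_2)\le\ell$, this follows by extending $T_1$ to $T_1\vee T_2$ with four traversable arms. Otherwise, double the sides repeatedly with traversable arms, and use $\mathcal G$, to get $\Phi(T_1)\ge e^{-\varepsilon\ell}$. By (2.5), it follows that
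$$\mu(\mathcal I(T_1))\,\mu(\mathcal I(T_2))\,\Phi(T_1\vee T_2)\le\rho e^{-\Omega(m)}.$$
A union bound concludes the proof. ∎

Suppose that the event of Proposition 6.1 occurs and those of Lemma 6.2 do not. Starting from the seed, repeatedly merge the current rectangle $R$ with a rectangle within distance 2 that is filled by $A\setminus R$. We reach an internally filled $R_1\ni x$ with $Z_1\ell\le\phi(R_1)\le Z_1\ell+m$ and both sides at least $Z_0\ell$. We fix $R_1$ and explore further.

**The exploration.** A state is a pair $(R,E)$, where $E$ is the set of revealed healthy sites outside $R$. We start from $(R_1,\varnothing)$. We reveal sites one at a time, always in the set $\partial R$ formed by the four gaps and the four *corners*, meaning the diagonal neighbours of $R$. A revealed infection $z$ is absorbed by replacing $R$ with $R\vee\{z\}$. Revealing a site preserves the expectation of $\Phi(R,E)$.

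A *horizontal sweep* reveals sites of the current left and right gaps until both are contained in $E$. *Vertical sweeps* are defined similarly. The exploration proceeds in *rounds* of three steps.

1. If all four gaps lie in $E$, reveal the unrevealed corners until an infection is found. If there is none, make a *jump*: replace $R$ by $R\vee T$, where $T$ is within distance 2 of $R$, is filled by $A\setminus R$, and has $\phi(T)<m$.
2. Perform a horizontal sweep and then a vertical sweep.
3. Reveal the unrevealed sites of the mirror image of $E$ in the vertical axis of $R$. As soon as an infection is found, return to step 2. If there is none, the round ends.

Every round thus starts from a mirror-symmetric state. At its start, a fair coin decides whether sites are ordered by a fixed rule or by its mirror image. We stop as soon as $\phi(R)\ge Z_2\ell$.

As in Section 3.2, the rectangle $T$ of a jump sticks out of $R$ both horizontally and vertically. Also $k(T)\ge2$. So by (2.4), for any constant $C$,
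$$\sum_T\mu(\mathcal I(T))\,C^{\phi(T)}=O(q^2).\tag{6.2}$$

We record three properties of rounds. Call a row *dirty* if it contains a corner belonging to $E$. Only step 1 creates dirty rows, and it ends by moving the top or the bottom side. So outside step 1 there is at most one dirty row. In particular:

* **(R1)** At the start of each round, some corner is unrevealed.

After step 2, the only possible asymmetry of $E$ comes from sites that were corners at the end of the horizontal sweep. If step 3 finds an infection, the row of these sites now meets $R$, and no dirty row remains. Hence:

* **(R2)** Step 2 is performed at most twice per round.

If a round other than the first moves neither the left nor the right side, it ends with all four gaps in $E$. Hence:

* **(R3)** Apart from the first and last rounds, at least one of any two consecutive rounds moves the left or the right side.

A *history* $h$ is a possible complete run, including the coins and the choices of $T$. Its weight $\operatorname{wt}(h)$ is the probability that the configuration and the coins agree with it. Let $\Phi(h)$ be the value of $\Phi$ at its final state.

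Call $h$ *confined* if its final rectangle $R_2$ has both sides at least $3Z_1\ell$, and its right side has moved by less than $w$ in total. Under our assumptions some confined history occurs, by Lemma 6.2 and because an internally filled $R_2$ cannot enter the wall. Histories are independent of $\mathcal I(R_1)$, and $\mu(\mathcal I(R_1))\Phi(R_1)\le\rho$. So it remains to prove that
$$\sum_{h\text{ confined}}\operatorname{wt}(h)\Phi(h)\le e^{-c\sqrt\ell}\,\Phi(R_1).\tag{6.3}$$

**Histories with at least $10w$ rounds.** Consider a jump in a round starting from $(R,E)$. By symmetry of $\partial R$ and (R1), in evaluating $\Phi(R\vee T,\partial R)$ we may assume that $T$ lies at a corner not in $E$. Require this corner to be infected. On the two sides of $R$ adjacent to it, require the slices at distances $3,\dots,\phi(T)+2$ to be occupied. This fills a rectangle containing $R\vee T$, so
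$$\Phi(R,E)\ge qC^{-\phi(T)}\,\Phi(R\vee T,\partial R).$$
By (6.2), the weighted sum of $\Phi$ over all outcomes of one round is therefore at most $(1+O(q))\Phi(R,E)$.

Multiply an outcome by $3/2$ if it moves the left side but not the right, and by $1/2$ if it moves the right side but not the left. Reflection exchanges these two classes and preserves both the weights and $\Phi$. Hence the weighted sum does not change.

By (R3) there are $O(\ell)$ rounds. If $N_l,N_r$ count the rounds of the two kinds, we obtain
$$\sum_h\operatorname{wt}(h)\Phi(h)\,(3/2)^{N_l}\,2^{-N_r}=O(\Phi(R_1)).$$
A confined history with at least $10w$ rounds has $N_r\le w$ and, by (R3), $N_l\ge3w$. Such histories therefore contribute $O((16/27)^w)\Phi(R_1)$ to (6.3).

**Histories with fewer than $10w$ rounds.** Fix the side lengths of $R_2$. We claim that these histories have total weight at most
$$\exp\big(-W(R_1,R_2)+O(\delta\log(1/\delta))\sqrt\ell\big).\tag{6.4}$$
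By (R2), there are $e^{O(w)}$ choices for the sequence of operations and for the sides that each one moves. Each operation imposes a condition on the region it adds to the rectangle, and these regions are disjoint. We multiply the probability of each condition by the exponential of the cost of the corresponding piece of path. These costs add up to at least $W(R_1,R_2)$.

An absorption in step 1 or 3, or a jump, then contributes $O(q)$ in total, by (6.2). It moves at most two sides.

Suppose that a sweep moves a side. The new slices beyond the first two are traversable, so by (2.3) the move contributes $O(1)$. Suppose further that there was an earlier sweep in this direction, and that the side has not moved since the last one. Its gap was healthy at the end of that sweep. So the first infection lies among the $2v$ sites added to the gap since then, where $v$ is the intervening transverse growth. In that case the contribution is $O(qv)$.

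Let $k\le80w$ be the number of side moves in sweeps. Splitting each factor $q$ from the other operations between the sides they move, we bound the product of the contributions by
$$q^{-2}e^{O(w)}\prod_{i=1}^k\sqrt q\,(1+\sqrt q\,v_i).$$
Both $\sum_iv_i$ and the total displacement are $O(\ell)$. Hence there are at most $(O(\ell/k))^k$ choices of displacements, and $\prod_i(1+\sqrt q\,v_i)\le(O(\sqrt\ell/k))^k$. The total is at most $q^{-2}e^{O(w)}(O(\sqrt\ell/k))^{2k}$, which proves (6.4).

We compare this with a lower bound in the style of Gravner and Holroyd [7]. For some $c_0>0$ independent of $\delta$,
$$\Phi(R_1)\ge\exp\big(-W(R_1,R_2)+c_0\sqrt\ell\big)\,\Phi(R_2).\tag{6.5}$$
To prove it, let $a\le2Z_1\ell$ be the longer side of $R_1$, and let $a'\ge3Z_1\ell$ be the shorter side of $R_2$. By Lemma 2.1, an optimal path passes through the squares of sides $a$ and $a'$. We realise its first and last pieces by single traversable arms.

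Between the two squares, we extend alternately rightwards and upwards. Let $M$ be a large constant and $I=\lfloor(a'-a)/(2Mm)\rfloor-1$. For $i\le I$, extensions $2i-1$ and $2i$ may end at any side length in $a+2iMm+[0,Mm)$. Two more extensions reach $a'$.

We require all arms to be traversable. From the third arm on, we also require the first two slices to be healthy alongside the rectangle obtained two extensions earlier. These events are disjoint for distinct choices of lengths, because each chosen end is the first position followed by two empty slices in its strip.

The second slice of such an arm has at least $Mm$ other sites. So, by (2.3), the arm satisfies its requirements with probability at least $\Omega(qMm)$ times the exponential of minus its cost. There are $(Mm)^{2I}$ choices of lengths. By Lemma 2.1(3), the total probability is at least
$$(\Omega(M^2))^{2I}\,e^{-W(R_1,R_2)-O(M^2)}.$$
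Taking $M$ large proves (6.5).

For $\delta$ small, (6.4) and (6.5) bound the contribution of the histories with few rounds by $\ell^{O(1)}e^{-c_0\sqrt\ell/2}\Phi(R_1)$. This proves (6.3), and with it Proposition 6.1 and Theorem 1.2. ∎

## Appendix A: Cost of growth paths

*Proof of Lemma 2.1.* (1) Suppose that a step of height $b$ immediately precedes a step of height $a\le b$. Let $P$ be $q'$ times the product of the other $d-2$ coordinates. Exchanging the two steps lowers the cost by
$$\big(g(Pa)-g(P(a+1))\big)-\big(g(Pb)-g(P(b+1))\big).\tag{A.1}$$
This is non-negative by convexity, and vanishes if $a=b$.

(2) Consider a path from $\mathbf 1$ with non-decreasing heights. At a step of height $a$, the other coordinates are at most $a+1$. Their mean is therefore at most $(\phi+1)/d$, and by the AM–GM inequality the step costs at least $\gamma((\phi+1)/d)$. If the path ends at a cube, the other coordinates are also at least $a$, so the step costs at most $\gamma(a)$. The remaining claims follow by comparing sums with integrals.

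(3) Sort the path by exchanges with $b>a$. Whenever a step of height $b$ precedes one of height $a<b$, we have $b-a=O(\delta a+1)$. Sorting creates no new such pairs. Since the endpoints are cubes, all coordinates are therefore $\Theta(a)$ when such a pair is exchanged.

By (2.1), the quantity (A.1) is then $O((\delta a+1)a^{-2}e^{-\Omega(a/\ell)})$. For each $a$ there are $O(\delta a+1)$ exchanges. Summing over $a$ gives $O(1+\delta^2\ell)$. ∎

*Proof of Lemma 3.2.* Note that $\tilde g_i$ is non-increasing in each coordinate.

(a) The second truncation in $\Gamma$ matters only for $t=O(\ell^{1/3})$. At the price of an error $O(\ell^{1/3}\log\ell)$, we may thus take $\Gamma=\gamma+C_0$. Fix $\varepsilon<1/d$ with $g(2\varepsilon)\ge2d^2\lambda$, and let $C_0$ be large given $\varepsilon$.

Consider a path from $\mathbf 1$ to $R$. Suppose first that some coordinate is below $\varepsilon\ell$ when $\phi=\lceil\ell\rceil$. The steps made by then in the longest direction cost at least $(\ell/d-1)\min(C_0,g(2\varepsilon))\ge d\lambda\ell$, and we are done. So we may assume that all sides of $R$ are at least $\varepsilon\ell$.

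If $\tilde g_i=g_i$ for all $i$ along the whole path, apply Lemma 2.1(2). Otherwise, let $\mathbf b$ be the last point at which some $g_i$ exceeds $\Gamma$, and let $t=\phi(\mathbf b)$. This inequality holds in particular for the longest direction of $\mathbf b$. By monotonicity, the path up to $\mathbf b$ costs at least
$$t\gamma(t)+C_0t/d-O(\log\ell).$$
If $t\ge\varepsilon\ell$, this exceeds $d\lambda\ell$. Otherwise, by Lemma 2.1(1), the rest of the path costs at least
$$W(\mathbf b,t\mathbf 1)+W(t\mathbf 1,R)-O(\log\ell)\ge(d-1)t\gamma(t)+W(t\mathbf 1,R)-O(\log\ell).$$
By (2.2), $W(\mathbf 1,t\mathbf 1)\le d\int_0^t\gamma\le dt\gamma(t)+C_0t/d$. So the total cost is at least $W(\mathbf 1,R)-O(\log\ell)$, and Lemma 2.1(2) applies again.

(b) Let $\mathbf a$ and $\mathbf a'$ be the side lengths of $R$ and $R\vee T$. Let $\mathbf x$ run along a path realising $V(T)$, and set $\mathbf y=\min(\mathbf a+\mathbf x-\mathbf 1,\mathbf a')$ coordinatewise. Then $\mathbf y$ runs along a path from $\mathbf a$, possibly with pauses, and ends at most $2d$ steps from $\mathbf a'$. These last steps cost $O(\log\ell)$.

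Since $\mathbf y\ge\mathbf x$, no step of $\mathbf y$ costs more than the corresponding step of $\mathbf x$. Moreover, every step of $\mathbf y$ costs at most $\Gamma(\phi(R))$. By (2.2), for a small constant $\varepsilon'$, every step of $\mathbf x$ with $\phi(\mathbf x)\le\varepsilon'\min(\phi(R),\ell)$ costs at least $\Gamma(\phi(R))+1$. Each such step saves at least 1, which proves (b). ∎
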